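\documentclass[11pt]{article}

\usepackage{amsmath, amsfonts, amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{The Kesten--Grincevi\v{c}ius--Goldie theorem in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $X$ solve $X \stackrel{\mathcal{D}}{=} AX+B$. We ask whether the Pareto law for the tail of $X$ persists in short intervals, for instance in intervals of unit length. If $X$ has a density, it does so in the $L^1$ sense. If $(A,B)$ takes finitely many values, then $X$ may be singular, and there is a phase transition. Let $d$ be the dimension of the law of $X$, and $\check d$ that of the dual perpetuity obtained by Cram\'er's change of measure and time reversal. We prove that the tail beyond $x$ is carried by $x^{\min\{1,d+\check d\}+o(1)}$ unit intervals. If $d+\check d<1$, the local Pareto law fails completely. If $d+\check d>1$, it holds for almost all parameters, even when $X$ is singular.
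\end{abstract}

\section{Introduction and results}

Let $(A_n,B_n)_{n\ge1}$ be independent copies of $(A,B)$, where $A\ge0$ and $\E\log A<0$. Put $\Pi_0=1$ and $\Pi_n=A_1\cdots A_n$. If $\E\log_+|B|<\infty$, the series $X=\sum_{k\ge1}\Pi_{k-1}B_k$ converges, and it is the solution of
\begin{equation}\label{eq:perp}
X\stackrel{\mathcal D}{=}AX+B,\qquad X\text{ independent of }(A,B).
\end{equation}
Suppose that $\E A^\kappa=1$ for some $\kappa>0$, that $\E A^\kappa\log_+A$ and $\E|B|^\kappa$ are finite, and that $\log A$ is nonarithmetic. Then the theorem of Kesten \cite{Kesten}, Grincevi\v{c}ius \cite{Grinc} and Goldie \cite{Goldie} gives
\begin{equation}\label{eq:KGG}
\p\{X>x\}\sim c_+x^{-\kappa}\qquad\text{as }x\to\infty .
\end{equation}
Kevei \cite{Kevei} found conditions under which $c_+$ is replaced by a slowly varying function, in the two cases $\E A^\kappa\log_+A=\infty$ and $\E A^\kappa<1$. The monograph \cite{BDM} surveys the subject.

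These results describe intervals whose length is comparable to their distance from the origin. We study the corresponding local limit problem. Is $\p\{x<X\le x+1\}$ close to $c_+\kappa x^{-\kappa-1}$? Renewal theory alone does not answer this, because on the logarithmic scale the interval has length about $1/x$. Asymptotics of the density are known in regular cases, notably for exponential functionals of L\'evy processes; see Patie and Savov \cite{PS}. However, $X$ need not have a density. It can be singular already when $B\equiv1$ and $A$ takes two values, a basic example in the theory of disordered chains \cite{DH,CLNP}. We know of no earlier local result in the singular case.

For a window length $h=h(x)>0$ with $h=o(x)$, put
\[
\Delta(x,h)=\int_1^\infty\left|\frac{x\,\p\{xu<X\le xu+h\}}{h\,\p\{X>x\}}-\frac{\kappa}{u^{\kappa+1}}\right|\dd u\ \in[0,2].
\]
We say that the \emph{local law} holds if $\Delta(x,h)\to0$. This means that almost all intervals of length $h$ receive the mass predicted by the Pareto density. At the other extreme, $\Delta(x,h)\to2$ means that the tail lives on a vanishing proportion of these intervals. Unless stated otherwise, limits are taken as $x\to\infty$.

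We first settle the case in which $X$ has a density. Let $\Pi^*=\sup_{n\ge0}\Pi_n$ and $G(x)=\p\{\Pi^*>x\}$. Assume that
\begin{equation}\label{eq:ass}
\begin{gathered}
G\text{ is regularly varying with index }-\kappa<0,\qquad \E|B|^\nu<\infty\text{ for some }\nu>\kappa,\\
\p\{X>x\}\sim c\,G(x)\text{ for some }c>0 .
\end{gathered}
\end{equation}
This covers (\ref{eq:KGG}) when $B$ has a moment beyond $\kappa$, and both cases of \cite[Theorems 1--4]{Kevei}, provided that the constant for the right tail is positive.

\begin{theorem}\label{th:ac}
Assume (\ref{eq:ass}), and suppose that $X$ has a density $f$. Then $\Delta(x,h)\to0$ for every $h=o(x)$, and
\[
\int_1^\infty\left|\frac{xf(xu)}{\p\{X>x\}}-\frac{\kappa}{u^{\kappa+1}}\right|\dd u\to0 .
\]
\end{theorem}

Our main results concern discrete coefficients. We assume that
\begin{equation}\label{eq:fin}
\begin{gathered}
(A,B)=(a_i,b_i)\text{ with probability }p_i>0,\qquad a_i>0,\quad i=1,\dots,m,\\
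\chi=-\E\log A>0,\qquad a_*=\max_i a_i>1,\qquad \log A\text{ is nonarithmetic},\qquad c_+>0 .
\end{gathered}
\end{equation}
The last condition holds, for example, if $B\ge0$ and $B\not\equiv0$. It implies that the maps $f_i(z)=a_iz+b_i$ have no common fixed point. Condition (\ref{eq:ass}) follows from (\ref{eq:fin}).

The numbers $q_i=p_ia_i^\kappa$ form a probability vector, and $\check\chi=\sum_iq_i\log a_i>0$. Let $(\check A,\check B)=(1/a_i,\,b_i/a_i)$ with probability $q_i$. We call the solution $\check X$ of $\check X\stackrel{\mathcal D}{=}\check A\check X+\check B$ the \emph{dual perpetuity}.

By a theorem of Feng \cite[Theorem 1.2]{Feng}, the law $\rho$ of $X$ is exact dimensional. That is, there is a constant $d\in[0,1]$ such that $\log\rho([z-r,z+r])/\log r\to d$ as $r\to0$, for $\rho$-almost every $z$. The same holds for $\check X$, with a constant $\check d$. If $d<1$, then $X$ is singular.

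For $\alpha\in(0,1)$, let $\mathcal N_\alpha(x,h)$ be the least number of intervals of length $h$ whose union $D$ satisfies $\p\{X\in D\mid X>x\}\ge\alpha$.

\begin{theorem}\label{th:dim}
Assume (\ref{eq:fin}). Let $\alpha,\eps\in(0,1)$ and $1\le h\le x^{1-\eps}$. Then
\[
\frac{\log\mathcal N_\alpha(x,h)}{\log(x/h)}\to\min\{1,\,d+\check d\}.
\]
\end{theorem}

Thus the tail can be more regular than the law itself. The reason is that a large value of $X$ is produced by a rise of $\Pi_n$ followed by a fall. The fall contributes a copy of $X$. The rise, read backwards, contributes an almost complete copy of $\check X$. The two contributions are independent and of the same size, so their dimensions add. The next theorem shows that $d+\check d=1$ is the threshold for the local law.

\begin{theorem}\label{th:main}
Assume (\ref{eq:fin}).
\begin{itemize}
\item[(a)] If $d+\check d<1$, then $\Delta(x,h)\to2$ whenever $h\le x^{1-\eps}$ for some $\eps>0$.
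\item[(b)] Suppose that $d+\check d>1$ and that one of the following holds:
\begin{itemize}
\item[(i)] $a_1$ lies outside a set of Hausdorff dimension zero, which depends only on $(p_i)$ and $a_2,\dots,a_m$;
\item[(ii)] $m\ge3$, and $(b_1,\dots,b_m)$ lies outside a Lebesgue null set, which depends only on $(p_i)$ and $(a_i)$.
\end{itemize}
Then there is $\gamma>0$ such that $\Delta(x,h)\to0$ whenever $x^{-\gamma}\le h=o(x)$. In particular,
\begin{equation}\label{eq:unit}
\sum_{n\ge x}\left|\p\{n<X\le n+1\}-c_+\kappa\,n^{-\kappa-1}\right|=o(x^{-\kappa}).
\end{equation}
\end{itemize}
\end{theorem}

Neither theorem requires a separation condition on the maps $f_i$. Such conditions enter only when one computes the dimensions. Write $H$ for Shannon entropy. Let $\mathcal H$ be the limit of $n^{-1}$ times the entropy of the composition of $n$ independent maps $z\mapsto A_kz+B_k$, and define $\check{\mathcal H}$ in the same way for the dual. Then $\mathcal H\le H(p)$ and $\check{\mathcal H}\le H(q)$, with equality when the $f_i$ generate a free semigroup. One always has
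\[
d\le\min\{1,\mathcal H/\chi\},\qquad \check d\le\min\{1,\check{\mathcal H}/\check\chi\}.
\]
Kittle and Kogler \cite{KK1}, extending work of Hochman \cite{Hochman}, proved equality under exponential separation. For systems of contractions the separation condition has recently been removed \cite{OpenAI,KK2}; we use only \cite{KK1}. Let $\Sigma$ be the sum of the two upper bounds.

\begin{corollary}\label{cor}
\begin{itemize}
\item[(a)] Under (\ref{eq:fin}), if $\Sigma<1$ then $\Delta(x,1)\to2$.
\item[(b)] Let $m\ge3$ and let the $a_i$ be rational. For almost every $(b_1,\dots,b_m)$ for which (\ref{eq:fin}) holds, $\Sigma>1$ implies (\ref{eq:unit}).
\item[(c)] Let $m=2$ and $B\equiv1$, and fix $p$. Among the pairs $a_1>1>a_2>0$ with $\chi>0$, the set where $d+\check d>1$ is an open and dense subset of the set where
\[
H(p)/\chi+H(q)/\check\chi>1 .
\]
\end{itemize}
\end{corollary}

As an example, take $B\equiv1$, $p=(1/4,3/4)$, and nonarithmetic $(a_1,a_2)$ close to $(a,1/a)$. At $(a,1/a)$ we have $H(p)/\chi=H(q)/\check\chi=\log(256/27)/(2\log a)$. For $a>256/27$ the local law fails. For $\sqrt{256/27}<a<256/27$, both $X$ and $\check X$ are singular. Nevertheless, (\ref{eq:unit}) holds for almost all pairs in a dense open subset of a neighborhood of $(a,1/a)$.

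The averaging in (\ref{eq:unit}) cannot be dropped. At $(4,1/4)$, a run of $n$ multipliers $4$ followed by $n$ multipliers $1/4$ has probability $(3/16)^n$. It puts $X$ within a tight random distance of $\frac53 4^n$, where the Pareto density is only of order $12^{-n}$. The strict inequality between these two rates persists for nearby parameters.

Some cases remain open. We do not treat $d+\check d=1$, and we do not know whether the exceptional sets in Theorem \ref{th:main} are needed. Singular laws are treated only when $(A,B)$ has finite support.

The proofs combine renewal theory with methods from fractal geometry. Splitting the path into a rise and a fall is standard; Enriquez, Sabot and Zindy \cite{ESZ} used it to represent $c_+$. Lemma \ref{lem:nonconc} is a conditional, exponential version of the local entropy averages of Hochman and Shmerkin \cite{HS}, for systems that contract only on average. For related recent results on convolutions see \cite{SU}. The passage from full dimension to smoothness by means of a factor with Fourier decay is due to Shmerkin \cite{Shm}; see also \cite{ShS}. Conditioning on letter counts to produce such a factor comes from \cite{GSSY,SSS}, and its decay is obtained by the Erd\H{o}s--Kahane argument \cite{PSS}. Littlewood--Paley pieces are estimated in $L^1$ also in \cite{ARW,JS}. Full dimension alone does not make a convolution smooth \cite{NPS}, which is why our proof needs generic parameters.

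\section{Proofs}

The letters $C,c$ denote positive constants that may change from line to line. We write
\[
X_n=\sum_{k\le n}\Pi_{k-1}B_k,\qquad X=X_n+\Pi_nX^{(n)},
\]
so that $X^{(n)}$ is a copy of $X$ independent of the first $n$ steps. For $y\ge1$ let $\tau_y=\inf\{n:\Pi_n>y\}$, and let $\mu_y$ be the conditional law of $X/y$ given $\tau_y<\infty$. We begin by showing that only the measures $\mu_y$ matter.

\begin{lemma}\label{lem:cut}
Under (\ref{eq:ass}),
\[
\lim_{M\to\infty}\limsup_{x\to\infty}\frac{\p\{|X|>x,\ \tau_{x/M}=\infty\}}{G(x)}=0 .
\]
\end{lemma}

\begin{proof}
Since $\Pi_k\to0$, the number of visits of $(\Pi_k)$ to $[e^{-1},e]$ has a geometric tail. The value of $B$ that follows a visit is independent of the past. Hence
\[
R=\sum_{k\ge0}|B_{k+1}|\,I(e^{-1}\le\Pi_k\le e)
\]
is a sum, over the visits, of terms whose $\nu$-th moments decay geometrically. So $\E R^\nu<\infty$.

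Put $y=x/M$ and $R_j=\sum_k|B_{k+1}|\,I(ye^{-j-1}<\Pi_k\le ye^{-j})$ for $j\ge0$. The Markov property at the first visit to this interval gives $\E R_j^\nu\le G(ye^{-j-1})\,\E R^\nu$. Choose $\eps>0$ with $\kappa+\eps<(1-\eps)\nu$. On the event in the lemma we have $\sum_je^{-j}R_j>M$, so $R_j>cMe^{(1-\eps)j}$ for some $j$. Potter's bound \cite{BGT} gives $G(x/\lambda)\le C\lambda^{\kappa+\eps}G(x)$ for all $\lambda\ge1$ and large $x$. By Markov's inequality, the probability is at most
\[
CG(x)\sum_{j\ge0}(Me^j)^{\kappa+\eps}(Me^{(1-\eps)j})^{-\nu}\le CM^{\kappa+\eps-\nu}G(x).\qedhere
\]
\end{proof}

Fix a Schwartz function $\phi$ whose Fourier transform equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Put $\phi_k(u)=2^k\phi(2^ku)$. Let $U_r$ be the uniform law on $[-r,0]$. We use the norm
\[
\|g\|_*=\sup_z\int_z^{z+1}|g(u)|\,\dd u\le\min\{\|g\|_1,\|g\|_2\}.
\]
It is translation invariant, so convolution with a probability measure does not increase it.

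\begin{lemma}\label{lem:crit}
Assume (\ref{eq:ass}) and let $h=o(x)$. For $M\ge1$ put $y=x/M$, and let $g_x$ be the density of $\mu_y*U_{h/y}$. Suppose that for every $M$
\begin{equation}\label{eq:crit}
\lim_{k\to\infty}\limsup_{x\to\infty}\|g_x-g_x*\phi_k\|_*=0 .
\end{equation}
Then $\Delta(x,h)\to0$.
\end{lemma}

\begin{proof}
Let $U$ be uniform on $(0,1)$ and independent of $X$. The first term in the definition of $\Delta$, which we call $F_x(u)$, is the density of $(X-hU)/x$ divided by $\p\{X>x\}$. By regular variation,
\begin{equation}\label{eq:weak}
\int_u^\infty F_x(v)\,\dd v\to u^{-\kappa},\qquad u\ge1 .
\end{equation}
Split $F_x$ according to whether $\tau_y$ is finite. By Lemma \ref{lem:cut}, the part with $\tau_y=\infty$ has small norm in $L^1[1,\infty)$ if $M$ is large. The other part equals $Mg_x(Mu)\,G(y)/\p\{X>x\}$, and the last ratio is bounded for fixed $M$. For fixed $k$, the functions $g_x*\phi_k$ are uniformly bounded and uniformly Lipschitz.

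It follows from (\ref{eq:crit}) that for all $K>1$ and $\eps>0$, the function $F_x$ is eventually within $\eps$ of a fixed compact subset of $L^1[1,K]$. So $(F_{x_n})$ is relatively compact in $L^1[1,K]$ for every sequence $x_n\to\infty$. By (\ref{eq:weak}), its only possible limit is $\kappa u^{-\kappa-1}$, and the mass beyond $K$ is small for large $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ac}]
Given the path up to $\tau=\tau_y<\infty$, the variable $X/y$ is a translate of $\lambda X^{(\tau)}$, where $\lambda=\Pi_\tau/y>1$. Let $\omega(t)=\sup_{|s|\le t}\|f(\cdot+s)-f\|_1$. Then
\[
\|g_x-g_x*\phi_k\|_1\le\int|\phi(v)|\,\omega(2^{-k}|v|)\,\dd v ,
\]
which tends to $0$ as $k\to\infty$. So Lemma \ref{lem:crit} applies. The same two proofs work for $h=0$, with $U_0$ the point mass at $0$, and give the statement about $f$.
\end{proof}

From now on we assume (\ref{eq:fin}). We think of $X$ and $\check X$ as functions of two independent iid sequences of letters from $\{1,\dots,m\}$, with laws $p$ and $q$. The symbols $\check\Pi_n$, $\check X_n$ and $\check X^{(n)}$ have the obvious meaning. Since $\E A^t<1$ and $\E\check A^t<1$ for small $t>0$, the sums $\sum\Pi_{k-1}|B_k|$ and $\sum\check\Pi_{k-1}|\check B_k|$ have finite moments of some positive order.

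For $y\ge1$ put $\lambda_n=1/(y\check\Pi_n)$. Let $E_n$ be the event that the first $n$ dual letters, read in reverse order, form a word for which $\tau_y=n$.

\begin{lemma}\label{lem:struct}
\begin{itemize}
\item[(a)] If $1\le y'\le y$, then $\mu_y$ is a mixture of translates of the measures $\mu_z$ with $y'\le z\le a_*y'$.
\item[(b)] With a constant $c_y\in[1,a_*^\kappa]$, we have
\[
\mu_y(\cdot)=c_y\sum_{n\ge1}\E\big[\lambda_n^{-\kappa};\ E_n,\ \lambda_n(X+\check X_n)\in\cdot\,\big].
\]
The variable $\lambda_n$ takes at most $(n+1)^m$ values. On $E_n$,
\begin{equation}\label{eq:trunc}
1<\lambda_n\le a_*,\qquad|\check X-\check X_n|\le|\check X^{(n)}|/y,
\end{equation}
and $\check X^{(n)}$ is independent of $E_n$. Moreover, $\sum_n\p\{E_n\}=1$, and there is $C_0$ such that $\sum_{n>C_0\log y}\p\{E_n\}\le C/y$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We may assume that $y>a_*y'$. Put $\tau=\tau_{y/(a_*y')}$. If $\tau<\infty$, then $z=y/\Pi_\tau$ lies in $[y',a_*y']$, and $X/y=X_\tau/y+X^{(\tau)}/z$. Also, $\tau_y$ is finite exactly when $\tau$ is finite and the product restarted at $\tau$ exceeds $z$. The claim follows from the Markov property.

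(b) Let $w=w_1\cdots w_n$ be a word with $\tau_y=n$. Write $a_w$, $p_w$ and $q_w$ for the products along $w$. Then $p_w=q_wa_w^{-\kappa}$, and if the sequence starts with $w$,
\[
X=a_w\Big(X^{(n)}+\sum_{k=1}^n\frac{b_{w_k}}{a_{w_k}\cdots a_{w_n}}\Big).
\]
The sum is the value of $\check X_n$ on the reversed word, and $a_w=y\lambda_n$. Summing over $w$ gives the formula, with $c_y^{-1}=y^\kappa G(y)$.

Next, $\p\{E_n\}$ is the probability of $\tau_y=n$ when the letters have law $q$. Under that law $\log\Pi_n$ has positive drift and bounded steps. This gives $\sum_n\p\{E_n\}=1$ and, by Chernoff's bound, the last assertion. Comparing total masses gives the bounds on $c_y$. Finally, $\lambda_n$ depends only on the letter counts, and $\check X-\check X_n=\check\Pi_n\check X^{(n)}$.
\end{proof}

We next study $X+\check X$, conditionally on a small amount of information. Fix $N\ge5$ and cut the letters of $X$ into consecutive blocks of length $N$. Let $\theta_j$ record the first four letters of block $j$, and the number of occurrences of each letter in the rest of that block. The sequence $\theta=(\theta_j)$ is iid, and it determines $P_j=\Pi_{jN}$. Since $H(\theta_1)\le4\log m+m\log N$, the numbers
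\[
d_N=\Big(d-\frac{H(\theta_1)}{N\chi}\Big)_+,\qquad s_N=\min\{1,\,d_N+\check d\}
\]
tend to $d$ and $\min\{1,d+\check d\}$ as $N\to\infty$.

\begin{lemma}\label{lem:nonconc}
For every $N$ and $\eps>0$ there is $c>0$ such that, for all small $r$,
\[
\p\{X+\check X\in D\}\le r^c
\]
whenever $D$ is a union of at most $r^{-s_N+\eps}$ intervals of length $r$ with $\theta$-measurable endpoints.
\end{lemma}

\begin{proof}
\emph{Step 1: conditional dimension.} The lower dimension of a measure is the essential infimum of its lower local dimension. Equivalently, it is the infimum of the Hausdorff dimensions of sets of positive measure \cite[Chapter 10]{Falconer}. We claim that the conditional law $\rho_\theta$ of $X$ given $\theta$ almost surely has lower dimension at least $d_N$.

Fix a small $\eps'>0$ and put $r_n=e^{-(N\chi-\eps')n}$. Choose $K$ with $\p\{|X|\le K\}\ge1/2$. Write $B(z,r)=[z-r,z+r]$. Almost surely, for all large $n$,
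\[
|X-X_{nN}|\le r_n,\qquad KP_n\le r_n,\qquad\rho(B(X,3r_n))\le r_n^{d-\eps'},
\]
and the observed value of $(\theta_1,\dots,\theta_n)$ has probability at least $e^{-(H(\theta_1)+\eps')n}$. Let $\Omega$ be the event that all this holds for every $n\ge n_0$, and put $\rho_\theta'=\p\{X\in\cdot\,,\ \Omega\mid\theta\}$. For $\rho'_\theta$-almost every $z$ and all $n\ge n_0$,
\begin{align*}
\rho_\theta'(B(z,r_n))&\le\p\{X_{nN}\in B(z,2r_n)\mid\theta_1,\dots,\theta_n\}\\
&\le2\,\p\{X\in B(z,3r_n)\mid\theta_1,\dots,\theta_n\}\le2e^{(H(\theta_1)+\eps')n}\,r_n^{d-\eps'} .
\end{align*}
Letting $n_0\to\infty$ and then $\eps'\to0$ proves the claim.

Given $\theta$, the law of $(X,\check X)$ therefore has lower dimension at least $d_N+\check d$. We now use Marstrand's theorem for measures \cite{HK}: if a planar measure has lower dimension at least $s$, then its image under almost every linear functional has lower dimension at least $\min\{1,s\}$. For $\Lambda=(\lambda,\check\lambda)\in(0,1]^2$ and $L\ge1$, put
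\[
H_L(\Lambda)=H\big(\lfloor e^L(\lambda X+\check\lambda\check X)\rfloor\ \big|\ \theta\big).
\]
By Fubini's theorem and Fatou's lemma,
\begin{equation}\label{eq:marstrand}
\liminf_{L\to\infty}H_L(\Lambda)/L\ge s_N\quad\text{for almost every }\Lambda .
\end{equation}

Let $w(i)=c_0(1+|i|)^{-2}$ be a probability distribution on $\Z$. The entropy of an integer valued variable $Z$ is at most $-\E\log w(Z)$. Hence, for integer valued $Z,Z'$ and any $\sigma$-field $\mathcal G$,
\begin{equation}\label{eq:ent}
|H(Z\mid\mathcal G)-H(Z'\mid\mathcal G)|\le H(Z-Z')\le C+2\,\E\log(1+|Z-Z'|).
\end{equation}
In particular, $H_L$ is bounded, and it oscillates by at most $C$ on every square of side $e^{-L}$. In this proof $C$ does not depend on $L$, while $C_L$ and $c$ may.

\smallskip
\emph{Step 2: the information gained at each scale.} For $j\ge0$ let
\[
\sigma_j=\inf\{n\ge0:P_n\le e^{-jL}\},\qquad\check\sigma_j=\inf\{n\ge0:\check\Pi_n\le e^{-jL}\}.
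\]
Let $\F_j$ be generated by the first $\sigma_j$ blocks and the first $\check\sigma_j$ dual letters. Put
\[
W_j=X_{N\sigma_j}+\check X_{\check\sigma_j},\qquad
\Lambda_j=(\lambda_j',\check\lambda_j')=e^{jL}(P_{\sigma_j},\check\Pi_{\check\sigma_j}).
\]
Then
\[
X+\check X=W_j+e^{-jL}V_j,\qquad V_j=\lambda_j'X^{(N\sigma_j)}+\check\lambda_j'\check X^{(\check\sigma_j)} .
\]
The letters not yet read are independent of $\F_j$ and have the original law. Let $R_j$ be the value of $\sum\Pi_{k-1}|B_k|+\sum\check\Pi_{k-1}|\check B_k|$ computed from those letters. It is independent of $\F_j$, and it bounds both $|V_j|$ and $e^{jL}|W_{j+1}-W_j|$.

The walks $-\log P_n$ and $-\log\check\Pi_n$ are independent and nonarithmetic, with bounded steps and positive drift. As the level tends to infinity, their overshoots converge in distribution to absolutely continuous limits \cite[Chapter VIII]{Asmussen}. So there is an absolutely continuous law $\Upsilon$, not depending on $L$, with the following property. As $l\to\infty$, the conditional law of $\Lambda_{j+l}$ given $\F_j$ tends to $\Upsilon$, uniformly in $j$ and in the past. Partition $(0,1]^2$ into squares of side at most $e^{-L}$. For $L$ large and then $l=l(L)$ large, (\ref{eq:marstrand}) and Fatou's lemma give
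\begin{equation}\label{eq:avg}
\E[H_L(\Lambda_{j+l})\mid\F_j]\ge\int H_L\,\dd\Upsilon-C\ge(s_N-\eps)L-C .
\end{equation}

Define
\[
I_j=\lfloor e^{jL}W_j\rfloor,\qquad\pi_j(i)=\p\{I_{j+1}=i\mid\F_j,\theta\},\qquad
Y_j=\log\frac{w(I_j-\lfloor e^{-L}I_{j+1}\rfloor)}{\pi_j(I_{j+1})} .
\]
The blocks are independent given $\theta$, and $\sigma_{j+1}$ is a stopping time for $(\theta_n)$. So $\pi_j$ depends on $\theta$ only through its first $\sigma_{j+1}$ terms, and $Y_j$ is $\F_{j+1}$-measurable. With the $\F_j$-measurable integer $J_j=\lfloor e^{(j+1)L}W_j\rfloor$, we have
\begin{gather*}
|I_j-\lfloor e^{-L}I_{j+1}\rfloor|\le R_j+2,\qquad|I_{j+1}-J_j|\le e^LR_j+1,\\
|I_{j+1}-J_j-\lfloor e^LV_j\rfloor|\le R_{j+1}+2 .
\end{gather*}
Use the first and third bounds, and apply (\ref{eq:ent}) conditionally on $\F_j$. This gives $\E[Y_j\mid\F_j]\ge H_L(\Lambda_j)-C$. By (\ref{eq:avg}), we can fix $L$ and $l$ so that
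\[
\E[Y_j\mid\F_{j-l}]\ge(s_N-2\eps)L\qquad\text{for }j\ge l .
\]

The ratio $w(I_{j+1}-J_j)/\pi_j(I_{j+1})$ has conditional mean at most $1$ given $\F_j$. With the first two bounds and the Cauchy--Schwarz inequality, this shows that $\E[e^{t_0|Y_j|}\mid\F_j]\le C_L$ for some $t_0>0$. By Taylor expansion, for a small $t>0$,
\[
\E\big[e^{-t(Y_j-(s_N-3\eps)L)}\ \big|\ \F_{j-l}\big]\le e^{-c}\qquad\text{for }j\ge l .
\]
Iterate this along each residue class modulo $l+1$, and combine the classes by H\"older's inequality. We obtain
\begin{equation}\label{eq:ld}
\p\{Y_0+\dots+Y_{n-1}<(s_N-3\eps)Ln\}\le C_Le^{-cn}.
\end{equation}

\smallskip
\emph{Step 3: counting.} For every integer $i_n$,
\begin{equation}\label{eq:kraft}
\E\big[e^{Y_0+\dots+Y_{n-1}};\ I_n=i_n\ \big|\ \theta\big]\le1 .
\end{equation}
To see this, split according to the values $i_0,\dots,i_{n-1}$ of $I_0,\dots,I_{n-1}$. By successive conditioning, the product $\prod_{j<n}I(I_{j+1}=i_{j+1})/\pi_j(i_{j+1})$ has conditional mean at most $1$ given $\theta$. Summing $\prod_{j<n}w(i_j-\lfloor e^{-L}i_{j+1}\rfloor)$ over $i_0,i_1,\dots,i_{n-1}$, in this order, gives at most $1$.

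Let $D$ consist of at most $r^{-s_N+5\eps}$ intervals, and put $n=\lfloor L^{-1}\log(1/r)\rfloor$. Suppose that $X+\check X\in D$ and $R_n\le r^{-\eps}$. Then $I_n$ belongs to a $\theta$-measurable set of at most $Cr^{-s_N+4\eps}$ integers. By (\ref{eq:ld}) and (\ref{eq:kraft}),
\[
\p\{X+\check X\in D\}\le\p\{R_0>r^{-\eps}\}+C_Le^{-cn}+C_Lr^{-s_N+4\eps}\,r^{s_N-3\eps}.
\]
Each term is bounded by a positive power of $r$ when $r$ is small. Since $\eps$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:dim}]
Put $\delta=\min\{1,d+\check d\}$. Fix a large $M$, and let $y=x/M$ and $r=h/y$. Then $r\ge1/y$, and $r$ is at most a negative power of $x$. Let $\eps'>0$ be small.

For the lower bound, Lemma \ref{lem:cut} reduces the problem to showing that $\mu_y(D)\to0$, uniformly over unions $D$ of at most $r^{-\delta+4\eps'}$ intervals of length $r$. By Lemma \ref{lem:struct}(a), we may replace $y$ by some $z\in[1/r,a_*/r]$. Apply Lemma \ref{lem:struct}(b) to $\mu_z$. The terms with $n>C_0\log z$ contribute $O(r)$. There remain $O((\log z)^{m+1})$ pairs consisting of an index $n$ and a value $\lambda\in(1,a_*]$ of $\lambda_n$. By (\ref{eq:trunc}), each pair contributes at most a constant times
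\[
\p\big\{X+\check X\in\lambda^{-1}D+[-r^{1-\eps'},r^{1-\eps'}]\big\}+\p\{|\check X|>r^{-\eps'}\}.
\]
The set in the first term is covered by $Cr^{-\delta+3\eps'}$ intervals of length $r$. Choose $N$ with $s_N>\delta-\eps'$. By Lemma \ref{lem:nonconc}, both terms are $O(r^c)$. This proves the lower bound.

If $\delta=1$, the upper bound follows by covering $[x,Kx]$ for a large $K$. Suppose that $\delta=d+\check d$. By exact dimensionality there are sets $F$ and $\check F$, made of at most $r^{-d-\eps'}$ and $r^{-\check d-\eps'}$ intervals of length $r$, such that $\p\{X\notin F\}+\p\{\check X\notin\check F\}\to0$. Let $D$ be the union of the sets
\[
\lambda\big(F+\check F+[-r^{1-\eps'},r^{1-\eps'}]\big)
\]
over all values $\lambda\in(1,a_*]$ of $\lambda_n$ with $n\le C_0\log y$. For large $x$, it is covered by $r^{-\delta-4\eps'}$ intervals of length $r$. By Lemma \ref{lem:struct}(b),
\[
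\mu_y(D^c)\le C\Big(\frac1y+\p\{X\notin F\}+\p\{|\check X|>r^{-\eps'}\}+\E\Big[\sum_nI(E_n);\ \check X\notin\check F\Big]\Big).
\]
The sum $\sum_nI(E_n)$ is at most the number of visits of the walk $-\log\check\Pi_n$ to an interval of length $\log a_*$. Its second moment is therefore bounded uniformly in $y$. By the Cauchy--Schwarz inequality, $\mu_y(D^c)\to0$. By Lemma \ref{lem:cut}, the set $yD$ carries more than a fraction $\alpha$ of the tail, provided that $M$ was chosen large enough.
\end{proof}

For Theorem \ref{th:main}(b) we extract a convolution factor from $X$. Put
\[
t_i=f_1(f_i(0))-f_i(f_1(0))=b_1(1-a_i)-b_i(1-a_1).
\]
Choose letters $i,i'\ne1$, possibly equal, with $t_i\ne0$. Call a block \emph{active} if its first two letters are $1i$ or $i1$, and its next two letters are $1i'$ or $i'1$. In an active block $j$, encode the orders of these two pairs by signs $\epsilon_j,\epsilon_j'$. Let $\vartheta$ be $\theta$ with these signs erased.

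The signs are independent and symmetric. They are also independent of $\vartheta$ and of the order of the remaining letters. Changing a sign does not change any later product of multipliers. Therefore
\begin{equation}\label{eq:factor}
X=\zeta+\eta,\qquad\eta=\frac{t_i}2\sum_{j\text{ active}}P_{j-1}(\epsilon_j+v\epsilon_j'),\qquad v=\frac{a_1a_it_{i'}}{t_i},
\end{equation}
where $\zeta$ and $\eta$ are conditionally independent given $\vartheta$, and $\eta$ is $\theta$-measurable. The conditional characteristic function of $\eta$ at $\xi$ has modulus $\Phi(t_i\xi/2\pi)$, where
\[
\Phi(u)=\prod_{j\text{ active}}|\cos(\pi uP_{j-1})\cos(\pi uvP_{j-1})| .
\]
The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:EK}
Fix $p$, $N$, $i$ and $i'$. Regard $v$ as a parameter, in one of the following two ways, and consider only values for which $\chi>0$:
\begin{itemize}
\item[(i)] $a_2,\dots,a_m$ are fixed, $v>0$ and $a_1=v/a_i$;
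\item[(ii)] all of $a_1,\dots,a_m$ are fixed and $v\in\R$.
\end{itemize}
For every $v$ outside a set of Hausdorff dimension zero, there is $\beta\in(0,1)$ such that for all large $k$
\begin{equation}\label{eq:decay}
\p\Big\{\sup_{e^k\le u\le e^{k+1}}\Phi(u)>e^{-\beta k}\Big\}\le e^{-\beta k}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:main}]
(a) Apply Theorem \ref{th:dim} with window length $\max\{h,1\}$. For every $\alpha<1$, the function $F_x$ from the proof of Lemma \ref{lem:crit} has mass at least $\alpha-o(1)$ on a set of Lebesgue measure $o(1)$. Hence $\liminf\Delta(x,h)\ge2\alpha$.

(b) We first specify the exceptional sets. In case (i) we exclude $a_1=1$. Since there is no common fixed point, some $t_i$ is then nonzero. We take $i'=i$, so that $v=a_1a_i$. We exclude the sets given by Lemma \ref{lem:EK}(i), for all $N$ and $i$.

In case (ii) we number the letters so that $a_1\ne1$, and take $i=2$ and $i'=3$. For almost all $(b_1,b_2)$ we have $t_2\ne0$, and $v$ is a nonconstant affine function of $b_3$. So Lemma \ref{lem:EK}(ii), applied for all $N$, excludes only a null set.

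Since $d+\check d>1$, we can fix $N$ with $s_N=1$. Let $\beta$ be as in (\ref{eq:decay}), and put $\gamma=\beta/8$. Let $\psi_k=\phi_{k+1}-\phi_k$ and $r=2^{-k}$. We claim that
\begin{equation}\label{eq:LP}
\|\mu_y*\psi_k\|_*\le Cr^c\qquad\text{whenever }y\ge r^{-(1-2\gamma)} .
\end{equation}

By Lemma \ref{lem:struct}(a), we may assume that $y\le a_*r^{-(1-2\gamma)}$. In Lemma \ref{lem:struct}(b), the terms with $n>C_0\log y$ contribute $O(1/y)$. There remain $O(k^{m+1})$ pairs $(n,\lambda)$ with $1<\lambda\le a_*$, so it suffices to bound the contribution of one pair by $Cr^c$. Put $E=E_n\cap\{\lambda_n=\lambda\}$ and
\[
Q_\vartheta=\p\{E,\ \zeta+\check X_n\in\cdot\mid\vartheta\},\qquad\eta_\vartheta=\p\{\eta\in\cdot\mid\vartheta\}.
\]
Let $S$ denote dilation of a measure by $\lambda$. By (\ref{eq:factor}), the contribution of the pair to $\mu_y$ is a bounded multiple of $\E[S(Q_\vartheta*\eta_\vartheta)]$.

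Let $D$ be the union of the intervals $[jr,(j+1)r)$, $j\in\Z$, whose $Q_\vartheta$-mass exceeds $r^{1-\beta}$. There are at most $r^{-1+\beta}$ of them. By (\ref{eq:trunc}),
\[
\E Q_\vartheta(D)\le\p\big\{X+\check X\in D+\eta+[-r^{1-3\gamma},r^{1-3\gamma}]\big\}+\p\{|\check X|>r^{-\gamma}\}.
\]
The set in the first term is $\theta$-measurable, and it is covered by $Cr^{-1+\beta/2}$ intervals of length $r$. Since $s_N=1$, Lemma \ref{lem:nonconc} gives $\E Q_\vartheta(D)\le Cr^c$. As $\|\psi_k\|_1$ does not depend on $k$, the restriction of $Q_\vartheta$ to $D$ contributes at most $Cr^c$ in $L^1$.

Let $Q'$ be the restriction of $Q_\vartheta$ to the complement of $D$. Then $\|SQ'*\psi_k\|_\infty\le Cr^{-\beta}$ and $\|SQ'*\psi_k\|_1\le C$, so $\|SQ'*\psi_k\|_2\le Cr^{-\beta/2}$. The Fourier transform of $\psi_k$ is supported in $\{1/r\le|\xi|\le4/r\}$. By (\ref{eq:decay}), outside a $\vartheta$-measurable event of probability at most $Cr^\beta$, the Fourier transform of $S\eta_\vartheta$ is at most $Cr^\beta$ in modulus on that set. Plancherel's theorem then gives
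\[
\|S(Q'*\eta_\vartheta)*\psi_k\|_2\le Cr^{\beta/2}.
\]
On the exceptional event we use the trivial $L^1$ bound. This proves (\ref{eq:LP}).

Now fix $M$, let $y=x/M$, and let $h\ge x^{-\gamma}$. Let $k_1$ be the largest $k$ with $2^{k(1-2\gamma)}\le y$. The function $\psi_k$ has an antiderivative with $L^1$ norm $C2^{-k}$. Hence $\|U_{h/y}*\psi_k\|_1\le C2^{-k}y/h$. Since $g_x-g_x*\phi_{k_0}=\sum_{k\ge k_0}g_x*\psi_k$ in $L^1$, we obtain
\[
\|g_x-g_x*\phi_{k_0}\|_*\le C\sum_{k_0\le k\le k_1}2^{-ck}+C\,\frac yh\sum_{k>k_1}2^{-k}\le C2^{-ck_0}+C\,\frac{y^{-2\gamma}}h .
\]
The last term tends to $0$. So (\ref{eq:crit}) holds, and $\Delta(x,h)\to0$ by Lemma \ref{lem:crit}.

Finally, take $h=x^{-\gamma}$, and let $U$ be as in the proof of Lemma \ref{lem:crit}. Given $X>x$, the law of $X-hU$ is within $o(1)$ in total variation of the Pareto law on $(x,\infty)$. In particular, with conditional probability tending to $1$ it is not within $h$ of an integer, and then $\lceil X\rceil=\lceil X-hU\rceil$. Together with (\ref{eq:KGG}), this gives (\ref{eq:unit}).
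\end{proof}

\section{Appendix}

\subsection{Fourier decay}

\begin{proof}[Proof of Lemma \ref{lem:EK}]
Fix $s\in(0,1)$ and a compact interval $K$ of admissible values of $v$. It suffices to show that the exceptional values in $K$ form a set of dimension at most $s$. Note that the law of $\vartheta$ does not depend on $v$.

Let $j_1<j_2<\cdots$ be the indices of the active blocks. The gaps $g_0=j_1$ and $g_l=j_{l+1}-j_l$, $l\ge1$, are iid geometric. For $v\in K$ and $u>0$ put
\[
u_0=u,\qquad u_l=uP_{j_l-1}\ \ (l\ge1),\qquad z_l=(u_l,vu_l)\in\R^2 .
\]
We use the maximum norm on $\R^2$. Keep $\vartheta$ fixed, and let primes refer to a second pair $(v',u')$. Then
\begin{equation}\label{eq:v}
u_l|v-v'|\le C|z_l-z_l'| .
\end{equation}
The ratio $u_l/u_{l+1}$ is the reciprocal of a product of at most $Ng_l$ multipliers. As a function of $v\in K$, it and its derivative are bounded by $C^{g_l}$. Combining this with (\ref{eq:v}) at the index $l+1$, we find a constant $C_1\ge2$ such that
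\begin{equation}\label{eq:lip}
|z_l-z_l'|\le C_1^{g_l}\,|z_{l+1}-z_{l+1}'| .
\end{equation}

The products $P_j$ are nondecreasing in $v$, and $j_n\ge n$. Apply Chernoff's bound at $v=\max K$. It gives a constant $C_2$ such that, with $n=\lceil C_2k\rceil$,
\[
P_{j_n-1}\le e^{-k-1}\qquad\text{for all }v\in K,
\]
except with probability $O(e^{-ck})$. Given $\eps>0$, choose $\Gamma\ge1$ with $\E[g_0;\,g_0>\Gamma]<\eps$. Let $\Omega_k$ be the event that the last display holds and that $\sum_{l<n}g_lI(g_l>\Gamma)\le2\eps n$. Then $\p\{\Omega_k^c\}\le Ce^{-ck}$.

Put $\varrho=C_1^{-\Gamma}/5$, and let $Z_l$ be a point of $\Z^2$ nearest to $z_l$. Let $J$ consist of $0$ and of those $l\in\{1,\dots,n\}$ for which $|z_l-Z_l|>\varrho$. Each nonzero element of $J$ contributes a factor at most $\cos\pi\varrho$ to $\Phi(u)$. So we can choose $\beta>0$ such that, for large $k$, the inequality $\Phi(u)>e^{-\beta k}$ forces $|J|\le\eps n/\Gamma$. The number of such sets $J$ is at most $e^{\eps'n}$, where $\eps'\to0$ as $\eps\to0$.

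Work on $\Omega_k$ and fix such a set $J$. We count the sequences $Z_n,\dots,Z_0$ that come from pairs $(v,u)\in K\times[e^k,e^{k+1}]$ with this $J$. Since $u_n\le1$, there are boundedly many choices for $Z_n$. Suppose that two pairs have the same $Z_{l+1}$. By (\ref{eq:lip}), $|Z_l-Z_l'|\le C_1^{g_l}+1$. So there are at most $C_3^{g_l}$ choices for $Z_l$, with $C_3$ independent of $\eps$. If moreover $l,l+1\notin J$ and $g_l\le\Gamma$, then
\[
|Z_l-Z_l'|\le2\varrho C_1^\Gamma+2\varrho<1,
\]
and there is only one choice. The sum of $g_l$ over the remaining indices $l<n$ is at most $2\Gamma|J|+2\eps n\le4\eps n$.

Altogether, $Z_0$ takes at most $Ce^{\eps'n}C_3^{4\eps n}$ values. If $\eps$ is small enough, this is at most $Ce^{sk/2}$. By (\ref{eq:v}) with $l=0$, the value of $Z_0$ determines $v$ up to $Ce^{-k}$. So on $\Omega_k$ the set
\[
\mathcal B_k=\Big\{v\in K:\ \sup_{e^k\le u\le e^{k+1}}\Phi(u)>e^{-\beta k}\Big\}
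\]
is covered by $Ce^{sk/2}$ intervals of length $e^{-k}$.

Let $\mathfrak m$ be a probability measure on $K$ with $\mathfrak m(I)\le C|I|^s$ for all intervals $I$. Then
\[
\int\p\{v\in\mathcal B_k\}\,\mathfrak m(\dd v)\le Ce^{-2c_1k},
\]
with $c_1>0$ independent of $\mathfrak m$. By the Borel--Cantelli lemma, $\mathfrak m$-almost every $v$ satisfies $\p\{v\in\mathcal B_k\}\le e^{-c_1k}$ for all large $k$. By Frostman's lemma, the Borel set of those $v$ for which this fails has dimension at most $s$. Decreasing $\beta$ if necessary gives (\ref{eq:decay}).
\end{proof}

\subsection{Computing the dimensions}

We use \cite[Theorem 1.2]{KK1} in the following form. Consider finitely many maps $z\mapsto a_iz+b_i$, with $a_i>0$, that contract on average and have no common fixed point. Measure the distance between $z\mapsto az+b$ and $z\mapsto a'z+b'$ by $|\log(a/a')|+|b-b'|$. Suppose that, for infinitely many $n$, distinct compositions of at most $n$ of the maps are at distance at least $C^{-n}$. Then $d=\min\{1,\mathcal H/\chi\}$. The hypothesis holds, in particular, when all coefficients are rational.

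\begin{proof}[Proof of Corollary \ref{cor}]
Part (a) follows from Theorem \ref{th:main}(a), since $d+\check d\le\Sigma$.

(b) Consider compositions of at most $n$ maps. Their slopes are rational numbers with numerators and denominators at most $C^n$. So two different slopes have logarithms at least $C^{-n}$ apart. The difference of two translation parts is a linear form in $(b_1,\dots,b_m)$, whose coefficients are rational with a common denominator at most $C^n$. There are at most $m^{2n+2}$ such forms. By the Borel--Cantelli lemma, for almost every $(b_1,\dots,b_m)$ and all large $n$, every nonzero form among them has modulus at least $(C')^{-n}$. The same argument applies to the dual maps. Hence $d+\check d=\Sigma$ almost everywhere, and Theorem \ref{th:main}(b)(ii) applies.

(c) Let $O$ be the set of rationals with odd numerator and odd denominator. The pairs with $a_1\in2O$ and $a_2\in4O$ are dense. For such a pair, $f_1$ and $f_2$ map $O$ into the disjoint subsets $1+2O$ and $1+4O$ of $O$. So they generate a free semigroup. The dual maps $z\mapsto-f_i^{-1}(-z)$ do so as well. At these pairs, therefore,
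\[
d=\min\{1,H(p)/\chi\},\qquad\check d=\min\{1,H(q)/\check\chi\},
\]
and the inequalities $\le$ hold at all pairs. It remains to show that $d$ and $\check d$ are lower semicontinuous in the parameters. The proof is the same for both.

Put $\mathsf h(L)=H(\lfloor e^LX\rfloor)$. Since $X$ is exact dimensional and has a moment of positive order, $\mathsf h(L)/L\to d$; see \cite[Section 3.1]{KK1}. Let $\sigma$ be the first $n$ with $\Pi_n\le e^{-L}$, and put $Z=\lfloor e^LX_\sigma\rfloor$ and $Z'=\lfloor e^{L+L'}X\rfloor$. We have $e^LX=e^LX_\sigma+\lambda X^{(\sigma)}$, with $\min_ia_i\le\lambda\le1$. By (\ref{eq:ent}),
\[
H(Z)\ge\mathsf h(L)-C,\qquad H(Z\mid Z')\le C .
\]
Given the first $\sigma$ letters, $Z'$ determines $\lfloor e^{L'}X^{(\sigma)}\rfloor$ up to boundedly many values. Hence $H(Z'\mid Z)\ge\mathsf h(L')-C$. It follows that
\[
\mathsf h(L+L')=H(Z)+H(Z'\mid Z)-H(Z\mid Z')\ge\mathsf h(L)+\mathsf h(L')-C,
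\]
where $C$ can be taken locally constant in the parameters. Thus $d=\sup_L(\mathsf h(L)-C)/L$. The law of $X$ has no atoms \cite{AIR} and depends weakly continuously on the parameters. By Fatou's lemma each $\mathsf h(L)$ is lower semicontinuous, and therefore so is $d$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ARW} A. Algom, F. Rodriguez Hertz and Z. Wang. Absolutely continuous convolutions and projections of fractal measures. arXiv:2609.36035, 2026.

\bibitem{AIR} G. Alsmeyer, A. Iksanov and U. R\"osler. On distributional properties of perpetuities. \emph{J. Theoret. Probab.} 22 (2009), 666--682.

\bibitem{Asmussen} S. Asmussen. \emph{Applied Probability and Queues}, 2nd ed. Springer, 2003.

\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.

\bibitem{BDM} D. Buraczewski, E. Damek and T. Mikosch. \emph{Stochastic Models with Power-Law Tails: The Equation $X=AX+B$}. Springer, 2016.

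\bibitem{CLNP} C. de Calan, J. M. Luck, Th. M. Nieuwenhuizen and D. Petritis. On the distribution of a random variable occurring in 1D disordered systems. \emph{J. Phys. A} 18 (1985), 501--523.

\bibitem{DH} B. Derrida and H. J. Hilhorst. Singular behaviour of certain infinite products of random $2\times2$ matrices. \emph{J. Phys. A} 16 (1983), 2641--2654.

\bibitem{ESZ} N. Enriquez, C. Sabot and O. Zindy. A probabilistic representation of constants in Kesten's renewal theorem. \emph{Probab. Theory Related Fields} 144 (2009), 581--613.

\bibitem{Falconer} K. Falconer. \emph{Techniques in Fractal Geometry}. Wiley, 1997.

\bibitem{Feng} D.-J. Feng. Dimension of invariant measures for affine iterated function systems. \emph{Duke Math. J.} 172 (2023), 701--774.

\bibitem{GSSY} D. Galicer, S. Saglietti, P. Shmerkin and A. Yavicoli. $L^q$ dimensions and projections of random measures. \emph{Nonlinearity} 29 (2016), 2609--2640.

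\bibitem{Goldie} C. M. Goldie. Implicit renewal theory and tails of solutions of random equations. \emph{Ann. Appl. Probab.} 1 (1991), 126--166.

\bibitem{Grinc} A. K. Grincevi\v{c}ius. One limit distribution for a random walk on the line. \emph{Lithuanian Math. J.} 15 (1975), 580--589.

\bibitem{Hochman} M. Hochman. On self-similar sets with overlaps and inverse theorems for entropy. \emph{Ann. of Math.} 180 (2014), 773--822.

\bibitem{HS} M. Hochman and P. Shmerkin. Local entropy averages and projections of fractal measures. \emph{Ann. of Math.} 175 (2012), 1001--1059.

\bibitem{HK} B. R. Hunt and V. Yu. Kaloshin. How projections affect the dimension spectrum of fractal measures. \emph{Nonlinearity} 10 (1997), 1031--1046.

\bibitem{JS} X. Jin and T. Sahlsten. Absolute continuity of projections and dimension conservation for self-similar sets and measures. arXiv:2609.29301, 2026.

\bibitem{Kesten} H. Kesten. Random difference equations and renewal theory for products of random matrices. \emph{Acta Math.} 131 (1973), 207--248.

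\bibitem{Kevei} P. Kevei. A note on the Kesten--Grincevi\v{c}ius--Goldie theorem. \emph{Electron. Commun. Probab.} 21 (2016), paper no. 51.

\bibitem{KK1} S. Kittle and C. Kogler. Dimension of contracting on average self-similar measures. arXiv:2501.17795, 2025.

\bibitem{KK2} S. Kittle and C. Kogler. The exact overlaps conjecture for self-similar measures on the real line. arXiv:2610.10511, 2026.

\bibitem{NPS} F. Nazarov, Y. Peres and P. Shmerkin. Convolutions of Cantor measures without resonance. \emph{Israel J. Math.} 187 (2012), 93--116.

\bibitem{OpenAI} OpenAI. The entropy-rate dimension formula for self-similar measures on the line. Preprint, github.com/openai/math, 2026.

\bibitem{PS} P. Patie and M. Savov. Bernstein-gamma functions and exponential functionals of L\'evy processes. \emph{Electron. J. Probab.} 23 (2018), paper no. 75.

\bibitem{PSS} Y. Peres, W. Schlag and B. Solomyak. Sixty years of Bernoulli convolutions. In \emph{Fractal Geometry and Stochastics II}, 39--65. Birkh\"auser, 2000.

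\bibitem{SSS} S. Saglietti, P. Shmerkin and B. Solomyak. Absolute continuity of non-homogeneous self-similar measures. \emph{Adv. Math.} 335 (2018), 60--110.

\bibitem{Shm} P. Shmerkin. On the exceptional set for absolute continuity of Bernoulli convolutions. \emph{Geom. Funct. Anal.} 24 (2014), 946--958.

\bibitem{ShS} P. Shmerkin and B. Solomyak. Absolute continuity of self-similar measures, their projections and convolutions. \emph{Trans. Amer. Math. Soc.} 368 (2016), 5125--5151.

\bibitem{SU} P. Shmerkin and S. Usuki. Markov-driven self-similar measures and non-homogeneous slicing. arXiv:2611.00962, 2026.

\end{thebibliography}

\end{document}
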